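# The topology of restrictions of K(π,1)-arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is not known whether the restrictions of an aspherical complex hyperplane arrangement are aspherical. The first open case is that of restrictions of rank 3. We settle this case up to perfect subgroups, for ambient arrangements of any rank. The complement of such a restriction always has an acyclic regular cover, and it is aspherical unless its fundamental group has a nontrivial finitely generated perfect subgroup. This follows from a vanishing theorem for restrictions of all ranks. We also give a uniform necessary condition for a simply laced arrangement of ideal type to be aspherical. More than half of those in type $E_8$ fail it.

## 1. Introduction and Results

A complex hyperplane arrangement $\mathscr A$ is called $K(\pi,1)$ if its complement $\mathcal M(\mathscr A)$ is aspherical. The principal examples are complexified simplicial arrangements [Del72], supersolvable arrangements [FR85, Ter86] and complex reflection arrangements [Be15]. The property passes to every localization $\mathscr A_X$. This paper concerns the restrictions $\mathscr A^X$.

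Amend and Röhrle [AR19] conjectured that all arrangements of ideal type are $K(\pi,1)$, and examples of $K(\pi,1)$-arrangements with a non-aspherical restriction were proposed in [AMR18]. Mücksch [Mü26] has recently disproved the conjecture and found that both papers contain errors. The behaviour of asphericity under restriction is therefore open again.

Pushing $\mathcal M(\mathscr A^X)$ slightly off $X$ defines a map $j\colon \mathcal M(\mathscr A^X)\to\mathcal M(\mathscr A)$, see §3. The following questions are posed in [Mü26, Problems 1.5 and 4.4] for $X$ a hyperplane.

**Problem 1.1.** Let $\mathscr A$ be $K(\pi,1)$. Is $\mathscr A^X$ also $K(\pi,1)$? Is $j_*$ injective on fundamental groups?

Mücksch bounds the rank of those free abelian subgroups of $\pi_1(\mathcal M(\mathscr A^X))$ that embed in the first homology. He shows that $j_*$ is injective if $\mathscr A$ has rank 3. If $\mathscr A$ has rank 4, he obtains the asphericity of $\mathscr A^X$ under the assumption that $j_*$ is injective.

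Arrangements of rank at most 2 are $K(\pi,1)$, so the first question begins with restrictions of rank 3. We treat these with no assumption on $j_*$ or on the rank of $\mathscr A$.

**Definition 1.2.** An arrangement is *homologically aspherical* if its complement has a regular covering space with the integral homology of a point.

Equivalently, Quillen's plus construction with respect to some perfect normal subgroup makes the complement aspherical. Every $K(\pi,1)$-arrangement is homologically aspherical. Our main result is the following.

**Theorem 1.3.** *Let $\mathscr A$ be $K(\pi,1)$, or more generally homologically aspherical, and let $\mathscr A^X$ be a restriction of rank 3.*

(i) *$\mathscr A^X$ is homologically aspherical.*

(ii) *Either $\mathscr A^X$ is $K(\pi,1)$, or $\pi_1(\mathcal M(\mathscr A^X))$ has a nontrivial finitely generated perfect subgroup. If $\mathscr A$ is $K(\pi,1)$, this subgroup can be chosen in $\ker j_*$.*

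Residually solvable groups and locally indicable groups have no such subgroups. We thus obtain:

**Corollary 1.4.** *Homological asphericity is hereditary for arrangements of rank at most 4. A rank 3 restriction of any $K(\pi,1)$-arrangement is $K(\pi,1)$ whenever $\ker j_*$ is residually solvable or locally indicable.*

Theorem 1.3 is deduced from a result on restrictions of arbitrary rank. Suppose that $\mathscr A$ is essential and homologically aspherical. Let $\Gamma$ be the deck group of an acyclic regular cover of $\mathcal M(\mathscr A)$. If $\mathscr A$ is $K(\pi,1)$, we take $\Gamma=\pi_1(\mathcal M(\mathscr A))$. Let $\dim X=d+1$ and write
$$\mathcal M(\mathscr A^X)\cong U\times\mathbb C^*,$$
where $U$ is the projectivized complement, of dimension $d$. Let $K$ be the kernel and $Q$ the image of the homomorphism $\pi_1(U)\to\Gamma$ induced by $j$. Let $\widehat U$ be the cover of $U$ with fundamental group $K$. We shall see that $K=\ker j_*$ if $\mathscr A$ is $K(\pi,1)$.

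**Theorem 1.5.** *With this notation, let $d\ge1$.*

(i) *For every $\mathbb ZQ$-module $R$, the natural map $H_d(U;R)\to H_d(Q;R)$ is injective.*

(ii) *The group $Q$ has cohomological dimension $d$.*

(iii) *$H_d(\widehat U;E)=0$ for every abelian group $E$.*

(iv) *If $d\geq2$ and $H_i(\widehat U;\mathbb Z)=0$ for $0<i<d-1$, then $H_{d-1}(\widehat U;\mathbb Z)$ is a projective $\mathbb ZQ$-module.*

This also bears on the second question of Problem 1.1. By (iii), $j_*$ is injective for every rank 2 restriction of a $K(\pi,1)$-arrangement. By (iv), for a restriction of rank 3 the abelianization of $\ker j_*$ is projective over $\mathbb ZQ$.

Now let $\Phi$ be a root system with positive roots $\Phi^+$, and let $\mathcal I$ be an upper order ideal in $(\Phi^+,\preceq)$. The associated *arrangement of ideal type* [ST06] is
$$\mathscr A_{\mathcal I}=\{H_\alpha\mid\alpha\in\Phi^+\setminus\mathcal I\}.$$
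Mücksch's smallest counterexample lies in type $D_4$. A uniform argument locates it inside a large proportion of the simply laced $\mathscr A_{\mathcal I}$.

**Theorem 1.6.** *Let $\Phi$ be simply laced. If $\mathscr A_{\mathcal I}$ is $K(\pi,1)$, then every minimal element of $\mathcal I$ is the highest root of an irreducible standard parabolic subsystem. In type $E$ this gives the bounds of Table 1.*

| $\Phi$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|
| all $\mathscr A_{\mathcal I}$ | 833 | 4160 | 25080 |
| aspherical, at most | 687 | 2694 | 10435 |
| not aspherical, at least | 146 | 1466 | 14645 |

*Table 1. Bounds from Theorem 1.6.*

In particular, the numbers 771, 3433 and 18902 of aspherical $\mathscr A_{\mathcal I}$ given in [AR19, Table 1] are too large.

**Remark 1.7.** We do not solve Problem 1.1 in full. For restrictions of rank 3 we cannot exclude the perfect subgroup in Theorem 1.3(ii). The same obstacle occurs in Whitehead's asphericity problem. For restrictions of higher rank, Theorem 1.5 gives vanishing only in the top degree. We also make no claim that the condition in Theorem 1.6 is sufficient.

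## 2. Preliminaries

### 2.1. Hyperplane arrangements

We follow [OT92]. All arrangements are central, and we may assume that they are essential. For $X$ in the intersection lattice $L(\mathscr A)$, we write
$$\mathscr A_X=\{H\in\mathscr A\mid X\subseteq H\},\qquad \mathscr A^X=\{X\cap H\mid H\in\mathscr A\setminus\mathscr A_X\}.$$

Let $\mathscr A$ be essential in $\mathbb C^n$, with defining linear forms $\alpha_H$. We use the following standard facts.

- $H_1(\mathcal M(\mathscr A);\mathbb Z)$ is free on the meridians. The winding numbers of the $\alpha_H$ form the dual basis.
- $\mathcal M(\mathscr A)$ is the product of $\mathbb C^*$ with the projectivized complement. The latter has the homotopy type of a finite complex of dimension $n-1$, and its integral homology in degree $n-1$ is nonzero.
- If $\mathscr A$ is $K(\pi,1)$, then so is each $\mathscr A_X$. This is due to Oka, see [Pa93, Lem. 1.1].

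### 2.2. Morse theory

We need the theorem of Andreotti and Frankel in the following form, see [AF59] and [Mi63, §§6–7].

**Theorem 2.1.** *Let $M\subset\mathbb C^N$ be a closed complex submanifold of dimension $n$. For almost all $w\in\mathbb C^N$, the function $z\mapsto\|z-w\|^2$ is a proper Morse function on $M$ whose critical points have index at most $n$.*

Let $M_0$ be a regular sublevel set of this function. Up to homotopy, $M$ is obtained from $M_0$ by attaching cells of dimension at most $n$. Hence $H_{n+1}(M,M_0;L)=0$, and so
$$H_n(M_0;L)\longrightarrow H_n(M;L)\quad\text{is injective} \tag{2.2}$$
for every local system $L$ of abelian groups on $M$. No finiteness condition on $L$ is needed.

### 2.3. Two-dimensional complexes

The next lemma comes from the work of Adams [Ad55] and Howie [Ho79, Ho81] on Whitehead's problem. We include a proof of the form that we need.

**Lemma 2.3.** *Let $Y$ be a connected simplicial complex of dimension at most 2 such that*
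$$H_2(Y;\mathbb F_p)=0\quad\text{for all primes }p. \tag{$*$}$$

(i) *The cover of $Y$ belonging to the largest perfect subgroup of $\pi_1(Y)$ is acyclic.*

(ii) *If $\pi_1(Y)$ has no nontrivial finitely generated perfect subgroup, then $Y$ is aspherical.*

*Proof.* The group $H_2(Y;\mathbb Z)$ is free abelian. By universal coefficients, $(*)$ therefore says that $H_2(Y;\mathbb Z)=0$ and that $H_1(Y;\mathbb Z)$ is torsion-free. Since there are no 3-cells, $(*)$ passes to subcomplexes.

It also passes to any regular cover with torsion-free abelian deck group $A$. Indeed, a mod $p$ 2-cycle in the cover is an $\mathbb F_p[A]$-linear relation among finitely many rows of the boundary matrix. These rows become independent under the augmentation $\mathbb F_p[A]\to\mathbb F_p$. So they have a nonzero maximal minor. As $\mathbb F_p[A]$ is a commutative domain, the relation is trivial.

(i). Let $G^{(\lambda)}$ be the transfinite derived series of $G=\pi_1(Y)$, and let $Y_\lambda$ be the corresponding covers. We show by induction that each $Y_\lambda$ satisfies $(*)$. The successor step was just proved. If $\lambda$ is a limit ordinal, then any finite subcomplex of $Y_\lambda$ embeds in some $Y_\mu$ with $\mu<\lambda$, so it supports no nonzero mod $p$ 2-cycle. The series stabilizes at the largest perfect subgroup of $G$. The corresponding cover has $H_1=H_2=0$.

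(ii). Let $f\colon S^2\to Y$ be simplicial for some finite triangulation of $S^2$, and let $Z_0$ be its image. Suppose that $f$ has been lifted to a surjection $S^2\to Z_i$, where $Z_i$ is finite and satisfies $(*)$. If $H_1(Z_i;\mathbb Z)\neq0$, then $Z_i$ has a connected infinite cyclic cover. Lift the sphere to this cover, and let $Z_{i+1}$ be its image. Then $Z_{i+1}$ satisfies $(*)$.

The complex $Z_{i+1}$ has more vertices than $Z_i$. Otherwise $Z_{i+1}\to Z_i$ would be an isomorphism, and its inverse would be a section of the cover. The number of vertices is bounded by that of $S^2$, so the process stops.

Thus $f$ factors through a finite acyclic complex $Z$. The image of $\pi_1(Z)$ in $\pi_1(Y)$ is finitely generated and perfect, hence trivial. So $Z\to Y$ lifts to the universal cover $\widetilde Y$. The class of $f$ in $\pi_2(Y)=H_2(\widetilde Y;\mathbb Z)$ then comes from $H_2(Z;\mathbb Z)=0$. Hence $\pi_2(Y)=0$, and $Y$ is aspherical. ∎

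## 3. Proof of Theorem 1.5

The idea is to multiply a top-dimensional cycle of the restriction by a torus of normal directions. The product is a top-dimensional cycle of $\mathcal M(\mathscr A)$, and Morse theory shows that a nonzero class stays nonzero, whatever the coefficients.

The map in the next proposition is, up to homotopy, that of [Mü26, Lem. 3.1] with the normal circle included. Part (i) is also shown there. For part (ii) we adapt the argument of Andreotti and Narasimhan for Runge pairs [AN62].

**Proposition 3.1.** *Let $\mathscr A$ be any essential arrangement in $\mathbb C^n$, $n\geq2$, and let $H\in\mathscr A$. There is a map*
$$\iota\colon\mathcal M(\mathscr A^H)\times\mathbb C^*\to\mathcal M(\mathscr A)$$
*with the following properties.*

(i) *It is injective on $H_1(-;\mathbb Z)$.*

(ii) *For every local system $L$ on $\mathcal M(\mathscr A)$, the map*
$$\iota_*\colon H_n(\mathcal M(\mathscr A^H)\times\mathbb C^*;\iota^*L)\to H_n(\mathcal M(\mathscr A);L)$$
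*is injective.*

*Proof.* Put $M=\mathcal M(\mathscr A)$ and $M''=\mathcal M(\mathscr A^H)$. Let $\alpha_0$ define $H$, and let $\alpha_1,\dots,\alpha_a$ define the other hyperplanes. Choose $v$ with $\alpha_0(v)=1$, and scale the $\alpha_i$ so that $|\alpha_i(v)|\le1$. Write points of $\mathbb C^n$ as $z=x+sv$, with $x\in H$ and $s=\alpha_0(z)$. Set
$$m(x)=\min_{1\le i\le a}|\alpha_i(x)|,\qquad N=\{x+sv\mid 0<|s|<m(x)\}.$$
Then $M''=\{x\in H\mid m(x)>0\}$, and $N\subseteq M$ is a trivial bundle of punctured discs over $M''$. For $0<\delta<1$, the map
$$\iota(x,u)=x+\delta\, m(x)\frac{u}{|u|}\,v$$
is a homotopy equivalence $M''\times\mathbb C^*\to N$. Fix $\delta$ with $a\delta^2/(1-\delta)^2<1/4$.

(i). As maps to $\mathbb C^*$, the function $\alpha_0\circ\iota$ is homotopic to $u$, and $\alpha_i\circ\iota$ is homotopic to $\alpha_i(x)$ for $i\geq1$. So $\iota^*$ is surjective on $H^1(-;\mathbb Z)$. The first homology groups are free, so (i) follows.

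(ii). Consider the function
$$\psi=\sum_{i=1}^a\left|\frac{\alpha_0}{\alpha_i}\right|^2$$
on $M$. If $\psi(z)<1/4$, then $|\alpha_i(z)|>2|s|$, and hence $|\alpha_i(x)|>|s|$, for all $i\geq1$. On the image of $\iota$ we have $|s|=\delta m(x)$ and $|\alpha_i(z)|\geq(1-\delta)m(x)$ for $i\ge1$. Therefore
$$\iota(M''\times\mathbb C^*)\subseteq\{\psi<1/4\}\subseteq N. \tag{3.2}$$

Let $c$ be a singular $n$-cycle on $M''\times\mathbb C^*$ with coefficients in $\iota^*L$, and suppose that $\iota_*c$ bounds in $M$. Let $S$ be the compact support of $\iota_*c$. For $\varepsilon>0$, the map
$$e(z)=\left(\frac{\alpha_0(z)}{\alpha_1(z)},\dots,\frac{\alpha_0(z)}{\alpha_a(z)},\ \varepsilon z,\ \frac{\varepsilon}{\alpha_0(z)},\dots,\frac{\varepsilon}{\alpha_a(z)}\right)$$
embeds $M$ as a closed complex submanifold of an affine space. We have $\|e\|^2\geq\psi$ everywhere, and $\|e\|^2\to\psi$ uniformly on $S$ as $\varepsilon\to0$. By (3.2) we may fix $\varepsilon$ so that $\|e\|<1/2$ on $S$.

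Choose a point $w$ as in Theorem 2.1, sufficiently close to the origin. There is then a regular sublevel set $M_0$ of $\|e-w\|^2$ with
$$S\subseteq M_0\subseteq\{\|e\|<1/2\}\subseteq N.$$
By (2.2), the cycle $\iota_*c$ bounds in $M_0$. So it bounds in $N$. Since $\iota$ is a homotopy equivalence to $N$, the cycle $c$ is a boundary. ∎

**Corollary 3.3.** *Let $\mathscr A$ be essential in $\mathbb C^n$, and let $0\neq X\in L(\mathscr A)$ have codimension $q$. There is a map*
$$\iota\colon\mathcal M(\mathscr A^X)\times(\mathbb C^*)^q\to\mathcal M(\mathscr A)$$
*which is injective on $H_1(-;\mathbb Z)$, and on $H_n$ with coefficients in any local system on $\mathcal M(\mathscr A)$.*

*Proof.* Choose a chain $\mathbb C^n=X_0\supset X_1\supset\dots\supset X_q=X$ in $L(\mathscr A)$ with $\operatorname{codim}X_i=i$. The space $\mathcal M(\mathscr A^{X_i})\times(\mathbb C^*)^i$ is the complement of an essential arrangement in the $n$-dimensional space $X_i\times\mathbb C^i$. Applied to its hyperplane $X_{i+1}\times\mathbb C^i$, Proposition 3.1 gives a map
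$$\mathcal M(\mathscr A^{X_{i+1}})\times(\mathbb C^*)^{i+1}\to\mathcal M(\mathscr A^{X_i})\times(\mathbb C^*)^i.$$
Compose these maps. ∎

We define $j(x)=\iota(x,1,\dots,1)$.

*Proof of Theorem 1.5.* Put $M=\mathcal M(\mathscr A)$, $k=n-d$ and $T=(\mathbb C^*)^k$. Corollary 3.3 gives a map $\iota\colon U\times T\to M$.

The fundamental group of the acyclic cover of $M$ is perfect. Hence $\Gamma^{\mathrm{ab}}=H_1(M;\mathbb Z)$, and
$$H_1(U;\mathbb Z)\oplus\mathbb Z^k\longrightarrow\Gamma^{\mathrm{ab}}\quad\text{is injective}. \tag{3.4}$$
So the kernel of $\pi_1(U)\times\mathbb Z^k\to\Gamma$ is $K\times0$, and its image is a subgroup
$$\Gamma_0=Q\times\mathbb Z^k\le\Gamma.$$
In particular $K=\ker j_*$ if $\Gamma=\pi_1(M)$.

Replace $M$ by a homotopy equivalent complex of dimension $n$. The chains of its acyclic cover form a free resolution of $\mathbb Z$ over $\mathbb Z\Gamma$. Thus $\operatorname{cd}\Gamma\le n$, and $H_*(M;L)\cong H_*(\Gamma;L)$ for every $\mathbb Z\Gamma$-module $L$.

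(i). Let $\mathbb Z^k$ act trivially on $R$, and put $L=\mathbb Z\Gamma\otimes_{\mathbb Z\Gamma_0}R$. Let $\tau$ generate $H_k(T;\mathbb Z)$. Consider the composite
$$H_d(U;R)\xrightarrow{\times\tau}H_n(U\times T;R)\to H_n(U\times T;\iota^*L)\xrightarrow{\iota_*}H_n(M;L)\cong H_n(\Gamma;L).$$
The first map is injective by the Künneth formula. The second is injective because $R$ is a direct summand of $L$ as a $\mathbb Z\Gamma_0$-module. The third is injective by Corollary 3.3. By naturality, the composite equals
$$H_d(U;R)\to H_d(Q;R)\xrightarrow{\times\tau}H_n(\Gamma_0;R)\to H_n(\Gamma;L).$$
So the first map of this second sequence is injective.

(ii). For any $\mathbb ZQ$-module $R$, the group $H^i(Q;R)$ is a direct summand of $H^{i+k}(\Gamma_0;R)$. As $\operatorname{cd}\Gamma_0\le n$, we get $\operatorname{cd}Q\le d$. Equality follows from (i), since $H_d(U;\mathbb Z)\neq0$.

(iii). Take $R=\mathbb ZQ\otimes E$ in (i). Then $H_d(U;R)=H_d(\widehat U;E)$. On the other hand $H_d(Q;R)=0$, because $R$ is induced from the trivial group and $d\geq1$.

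(iv). Replace $U$ by a finite complex of dimension $d$. Let $C_*$ be the chain complex of $\widehat U$, and let $P\subseteq C_{d-1}$ be the module of cycles. By hypothesis,
$$0\to P\to C_{d-1}\to\dots\to C_0\to\mathbb Z\to0$$
is exact. So $P$ is projective by (ii). For every right $\mathbb ZQ$-module $R$ we have
$$H_d(Q;R)=\ker(R\otimes_QP\to R\otimes_QC_{d-1}).$$
Hence the kernel of $R\otimes_QC_d\to R\otimes_QP$ is that of $H_d(U;R)\to H_d(Q;R)$. It vanishes by (i).

Embed $P$ as a direct summand of a free module. The image of $C_d$ lies in a finitely generated free summand $F$ of that module, and $C_d\to F$ remains injective after tensoring with any $R$. Its cokernel is therefore flat and finitely presented, hence projective. So $C_d\to F$ splits, and then so does $C_d\to P$. Thus $H_{d-1}(\widehat U;\mathbb Z)=P/C_d$ is projective. ∎

## 4. Proof of Theorem 1.3

Here $d=2$. Replace $U$ by a finite 2-dimensional simplicial complex. By Theorem 1.5(iii), its cover $\widehat U$ satisfies condition $(*)$ of Lemma 2.3.

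(i). Let $K_0$ be the largest perfect subgroup of $K=\pi_1(\widehat U)$. It is characteristic in $K$, hence normal in $\pi_1(U)$. By Lemma 2.3(i), the corresponding regular cover of $U$ is acyclic. Its product with the universal cover of $\mathbb C^*$ gives an acyclic regular cover of $\mathcal M(\mathscr A^X)$.

(ii). Suppose that $K$ has no nontrivial finitely generated perfect subgroup. Then $\widehat U$ is aspherical by Lemma 2.3(ii). So $U$ and $\mathcal M(\mathscr A^X)$ are aspherical as well. If $\mathscr A$ is $K(\pi,1)$, then $K=\ker j_*$, which gives the last assertion. ∎

**Remark 4.1.** The perfect group $K_0$ has trivial image in every solvable quotient of $\pi_1(\mathcal M(\mathscr A^X))$. So the acyclic cover above covers every regular cover with solvable deck group. Consequently, for a rank 3 restriction of a $K(\pi,1)$-arrangement, no element of $\pi_2$ is detected by homology with coefficients in a local system with solvable monodromy.

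## 5. Proof of Theorem 1.6

We begin with Mücksch's example [Mü26, Prop. 5.5]. The argument is a variant of his.

**Lemma 5.1.** *The arrangement $\mathscr S$ in $\mathbb C^4$ defined by*
$$x\,abc\,(x+a)(x+b)(x+c)(x+a+b)(x+a+c)(x+b+c)$$
*is not $K(\pi,1)$.*

*Proof.* Restrict to $x=0$, and use the coordinates $p=b+c$, $q=a+c$, $r=a+b$. The restriction is defined by
$$pqr\,(q+r-p)(p+r-q)(p+q-r).$$
Let $\omega=e^{2\pi i/3}$, and consider the closed triangle
$$\{[t_1:\omega t_2:\omega^2t_3]\mid t_i\geq0,\ t_1+t_2+t_3=1\}\subset\mathbb{CP}^2.$$
The numbers $-1,\omega,\omega^2$ lie in an open half-plane, so $q+r-p$ does not vanish on the triangle. The same holds for the other two non-coordinate forms.

A neighbourhood of the triangle thus meets only the three coordinate lines, and these cross normally at its corners. Their meridians, based in the interior of the triangle, therefore commute pairwise. They are also independent in $H_1(U;\mathbb Z)$. If $\mathscr S$ were $K(\pi,1)$, they would generate a subgroup $\mathbb Z^3\le Q$, by (3.4). This contradicts Theorem 1.5(ii). ∎

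*Proof of Theorem 1.6.* Normalize the roots so that $(\alpha,\alpha)=2$. Let $\beta$ be minimal in $\mathcal I$, and let $J$ be its support. Suppose that $\beta$ is not the highest root of the subsystem generated by $J$. An irreducible simply laced root system has only one dominant root. So there is a simple root $\alpha\in J$ with $(\beta,\alpha)=-1$.

As $\alpha\in J$, we can write
$$\beta-\alpha=\gamma_1+\dots+\gamma_m$$
with positive roots $\gamma_i$. Choose $m$ minimal. Then $(\gamma_i,\gamma_l)\geq0$ for all $i,l$, since otherwise $\gamma_i+\gamma_l$ would be a root. Hence
$$2m\le(\beta-\alpha,\beta-\alpha)=6.$$
On the other hand, $(\beta-\alpha,\alpha)=-3$ and each $(\gamma_i,\alpha)\geq-1$. It follows that $m=3$, that the $\gamma_i$ are pairwise orthogonal, and that each $(\gamma_i,\alpha)=-1$.

So $\alpha,\gamma_1,\gamma_2,\gamma_3$ form a base of a subsystem $\Psi$ of type $D_4$. No simply laced system of rank 4 has more roots than $D_4$, so $\Psi$ contains all roots of $\Phi$ in its span. The positive roots $\beta$ and $\beta+\alpha$ of $\Psi$ lie in $\mathcal I$. The other ten are strictly below $\beta$, so they do not. Hence $\mathscr S$ is a localization of $\mathscr A_{\mathcal I}$, up to a trivial factor. By Lemma 5.1, $\mathscr A_{\mathcal I}$ is not $K(\pi,1)$.

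It remains to count the ideals that satisfy the condition. Write $\theta_J$ for the highest root of a connected subdiagram $J$. Then $\theta_J\preceq\theta_{J'}$ if and only if $J\subseteq J'$. So these ideals correspond to antichains, and hence to lower sets, in the poset of nonempty connected subdiagrams.

The diagram $E_n$ has arms of lengths $1$, $2$ and $n-4$. Consider the lower sets of subdiagrams of an arm of length $l$. Let $c_l(i)$ count those in which the longest member adjacent to the branch node has $i$ vertices, with $i=0$ if there is no such member. These are the ballot numbers
$$c_1=(1,1),\quad c_2=(2,2,1),\quad c_3=(5,5,3,1),\quad c_4=(14,14,9,4,1).$$

Suppose that lower sets with parameters $i_1,i_2,i_3$ have been chosen on the three arms. The members containing the branch node then form an arbitrary lower set in $[0,i_1]\times[0,i_2]\times[0,i_3]$. Their number is $B(i_1+1,i_2+1,i_3+1)$, where by MacMahon's formula
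$$B(a,b,c)=\prod_{u=1}^a\prod_{v=1}^b\frac{u+v+c-1}{u+v-1}.$$
For $k=0,\dots,4$, the sums
$$s_k=\sum_{i_1,i_2}c_1(i_1)\,c_2(i_2)\,B(i_1+1,i_2+1,k+1)$$
are $42,\ 130,\ 343,\ 805,\ 1720$. The required number is $\sum_kc_{n-4}(k)\,s_k$. For $n=6,7,8$ it equals $687$, $2694$ and $10435$. ∎

**Remark 5.2.** Falk and Randell asked whether Shi arrangements are $K(\pi,1)$ [FR00, Problem 3.17], and Mücksch found extended Shi arrangements that are not [Mü26, Thm. 5.13]. In types $D_n$ ($n\geq4$) and $E_n$, the ordinary Shi arrangement $\{\alpha=0,1\mid\alpha\in\Phi^+\}$ already fails.

To see this, let $x$ be the simple root at the branch node and let $a,b,c$ be its neighbours. Localize at the point where $x=-1$, $a=b=c=1$, and all other simple roots equal $10$. The positive roots with value $0$ or $1$ there are those of the $D_4$ subsystem other than $x$ and $x+a+b+c$. The reflection in $x+a+b+c$ carries this localization to $\mathscr S$.
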